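\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\d{{\rm d}}

\title[A pointwise proof of Nam's inequality]{A pointwise proof of the Lieb-Thirring inequality with gradient correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam showed that the kinetic energy of fermions is at least $1-\eps$ times its Thomas-Fermi value, minus a gradient correction. We obtain his theorem, with a better power of $\eps$, by integrating one pointwise bound on the density. This bound follows from the Pythagorean theorem and the inequalities of Bessel and Cauchy-Schwarz.
\end{abstract}


\maketitle

Fermions with $q$ spin states cannot fill phase space with a density above $q(2\pi)^{-d}$. In the semiclassical picture, the particles with momentum at most $k$ therefore have spatial density at most $ck^d$, where $c=q\omega_d(2\pi)^{-d}$ and $\omega_d=|\{p\in\R^d:|p|\le 1\}|$. If the total density is $a$, the excess $[a-ck^d]_+=\max(a-ck^d,0)$ must have momentum above $k$, and the energy per unit volume is at least
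\begin{equation}\label{eq:TF}
\int_0^\infty [a-ck^d]_+\,2k\,\d k=\frac{d}{d+2}\,c^{-2/d}a^{1+2/d}=:K_d^{\rm cl}\,a^{1+2/d}.
\end{equation}

In quantum mechanics the particles are described by an operator $0\le\gamma\le1$ on $L^2(\R^d,\C^q)$, with density $\rho(x)=\Tr_{\C^q}\gamma(x,x)$. Lieb and Thirring \cite{LieThi-75,LieThi-76} proved that $\Tr(-\Delta\gamma)\ge K_d\int\rho^{1+2/d}$ for some $K_d>0$, and conjectured that $K_d=K_d^{\rm cl}$ is allowed if $d\ge3$. Read and Schulz \cite{ReaSch-26} recently reached $K_d=(3/4)^{1/d}K_d^{\rm cl}$, which is optimal for $d=1$. (Sharp constants are also the subject of the preprint \cite{Lifting-26}, whose text was not available to us.)

Nam \cite{Nam-18} found that in every dimension one can come arbitrarily close to $K_d^{\rm cl}$ by paying a gradient term. The purpose of this note is to give an elementary proof of his result, in the following form.

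\begin{theorem}
There is a constant $C_d$, depending only on $d\ge1$, such that
\begin{equation}\label{eq:main}
\Tr(-\Delta\gamma)\ge(1-\eps)K_d^{\rm cl}\int_{\R^d}\rho^{1+2/d}-\frac{C_d}{\eps^3}\int_{\R^d}|\nabla\sqrt{\rho}|^2
\end{equation}
for every $\eps>0$ and every trace class operator $0\le\gamma\le1$ on $L^2(\R^d,\C^q)$ with density $\rho$.
\end{theorem}

The theorem in \cite{Nam-18} is \eqref{eq:main} with $\eps^{3+4/d}$ in place of $\eps^3$. It follows from \eqref{eq:main} when $\eps<1$, and both statements are trivial when $\eps\ge1$. No regularity is assumed: if some term is infinite, \eqref{eq:main} is to be read with the gradient term on the left side.

Nam's proof combines a stopping-time decomposition into cubes with Neumann eigenvalue estimates and the Poincar\'e-Sobolev inequality. The simplest earlier proof that we know is due to Seiringer and Solovej \cite{SeiSol-23}. They build a continuous partition of unity from the values of $\rho$, using a profile with two prescribed moments, and apply the IMS localization formula. They then introduce an auxiliary potential, bound the resulting phase-space integral, optimize the potential, and let the profile concentrate. Their method gives the error coefficient $\eps^{-1}$, which is better than ours.

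Both proofs localize the Laplacian to regions adapted to $\rho$. The proof below does without this step. It has no partition, no localization formula and no optimization. Its cutoffs do not depend on $\gamma$ and are never differentiated, so the zeros of $\rho$ need no attention and no approximation argument is required.

We start instead from Rumin's proof \cite{Rumin-11} of the Lieb-Thirring inequality. Let $\rho_k$ be the density of the part of $\gamma$ with momentum above $k$. The reasoning before \eqref{eq:TF} would be rigorous if we had $\rho\le ck^d+\rho_k$, but low and high momenta interfere. Rumin uses the triangle inequality $\sqrt\rho\le\sqrt{ck^d}+\sqrt{\rho_k}$ as a substitute, and loses a factor $d/(d+4)$. Our point is that the naive bound becomes true, with a slightly larger $c$, once it is averaged over many wavelengths. The gradient term is the cost of removing the average.

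The other ingredients are known. Bessel's inequality is used as in the Berezin-Li-Yau bound \cite{Berezin-72,LiYau-83} and in the method of coherent states \cite[Chapter 12]{LieLos-01}. The idea of comparing $\sqrt\rho$ with its local mean is taken from \cite{Nam-18}. Formula \eqref{eq:kin} is Rumin's, and \eqref{eq:grad} is its standard analogue for a smooth multiplier, as used for instance in \cite{FraHunJexNam-21}.

\medskip

\noindent
{\bf Proof of Theorem.} Let $0<\eps<1$ and $\delta=\eps/5$. Write $\gamma=\sum_i\lambda_i|u_i\rangle\langle u_i|$ with $\{u_i\}$ orthonormal and $0\le\lambda_i\le1$. We use the unitary Fourier transform, denote by $P_k$ the projection onto momenta $|p|>k$, and put
$$
\rho=\sum_i\lambda_i|u_i|^2,\qquad \rho_k=\sum_i\lambda_i|P_ku_i|^2 .
$$
Fix any radial Schwartz function $g$ with $\|g\|_2=1$ and $\widehat g$ supported in the unit ball. We average with the probability densities $G_k(y)=(\delta k)^d|g(\delta ky)|^2$, $k>0$.

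\medskip

\noindent
{\bf Step 1.} We claim that for all $x\in\R^d$ and $k>0$,
\begin{equation}\label{eq:avg}
(G_k*\rho)(x)\le c(1+\delta)^dk^d+(G_k*\rho_k)(x).
\end{equation}
Let $h(y)=(\delta k)^{d/2}g(\delta k(x-y))$. Since $\widehat h$ is supported in $|p|\le\delta k$, multiplication by $h$ changes momenta by at most $\delta k$. Hence $hu_i$ and $hP_ku_i$ have the same Fourier transform on $|p|>(1+\delta)k$, and so
$$
\|hu_i\|_2^2\le\int_{|p|\le(1+\delta)k}|\widehat{hu_i}(p)|^2\,\d p+\|hP_ku_i\|_2^2 .
$$
Multiply by $\lambda_i$ and sum over $i$. Bessel's inequality, applied to $(2\pi)^{-d/2}e^{ip\cdot y}\overline{h(y)}$ in each of the $q$ spin components, gives $\sum_i\lambda_i|\widehat{hu_i}(p)|^2\le q(2\pi)^{-d}$. This proves \eqref{eq:avg}.

\medskip

\noindent
{\bf Step 2.} To remove the average, put $r_k=\sqrt\rho-G_k*\sqrt\rho$. Using the Cauchy-Schwarz inequality twice, we have
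$$
\rho\le\frac{(G_k*\sqrt\rho)^2}{1-\delta}+\frac{r_k^2}{\delta}\le\frac{G_k*\rho}{1-\delta}+\frac{r_k^2}{\delta}.
$$
Together with \eqref{eq:avg}, this yields the pointwise bound
\begin{equation}\label{eq:point}
\big[(1-\delta)\rho-c(1+\delta)^dk^d\big]_+\le G_k*\rho_k+\delta^{-1}r_k^2 ,
\end{equation}
where we could take the positive part because the right side is nonnegative.

\medskip

\noindent
{\bf Step 3.} We integrate \eqref{eq:point} against $\d x\,2k\,\d k$. By $\int G_k=1$ and Plancherel's theorem,
\begin{equation}\label{eq:kin}
\int_0^\infty\|G_k*\rho_k\|_1\,2k\,\d k=\sum_i\lambda_i\int_{\R^d}|\widehat{u_i}(p)|^2\int_0^{|p|}2k\,\d k\,\d p=\Tr(-\Delta\gamma).
\end{equation}
Since $g$ is radial, $\widehat{r_k}(p)=m\big(|p|/(\delta k)\big)\widehat{\sqrt\rho}(p)$ with $m(t)=\int(1-\cos(ty_1))|g(y)|^2\,\d y$. So Plancherel's theorem and the substitution $t=|p|/(\delta k)$ give
\begin{equation}\label{eq:grad}
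\int_0^\infty\|r_k\|_2^2\,2k\,\d k=\frac{A}{\delta^2}\int_{\R^d}|\nabla\sqrt\rho|^2,\qquad A=2\int_0^\infty\frac{m(t)^2}{t^3}\,\d t .
\end{equation}
Here $A<\infty$ because $0\le m(t)\le\min(2,\,t^2\|y_1g\|_2^2)$. The left side of \eqref{eq:point} is integrated by \eqref{eq:TF}, with $a=(1-\delta)\rho(x)$ and with $c(1+\delta)^d$ in place of $c$. All integrands are nonnegative, so the order of integration is irrelevant, and we arrive at
$$
\frac{(1-\delta)^{1+2/d}}{(1+\delta)^2}\,K_d^{\rm cl}\int_{\R^d}\rho^{1+2/d}\le\Tr(-\Delta\gamma)+\frac{A}{\delta^3}\int_{\R^d}|\nabla\sqrt\rho|^2 .
$$
The first factor is at least $(1-\delta)^5\ge1-\eps$. Thus \eqref{eq:main} holds with $C_d=125A$. \qed

\medskip

We close by noting that the Laplacian does not appear in \eqref{eq:point}. It enters only through the measure $2k\,\d k$. If we use $2sk^{2s-1}\d k$ instead, then $A$ becomes $A_s=2s\int_0^\infty m(t)^2t^{-1-2s}\,\d t$, which is finite for $0<s<2$. For such $s$ and all $0<\delta<1$, Step 3 gives
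$$
\frac{(1-\delta)^{1+2s/d}}{(1+\delta)^{2s}}\,K_{d,s}^{\rm cl}\int_{\R^d}\rho^{1+2s/d}\le\Tr\big((-\Delta)^s\gamma\big)+\frac{A_s}{\delta^{1+2s}}\big\|(-\Delta)^{s/2}\sqrt\rho\big\|_2^2 ,
$$
with the semiclassical constant $K_{d,s}^{\rm cl}=\frac{d}{d+2s}\,c^{-2s/d}$. In particular, the nonlocal relativistic case $s=1/2$ requires no further argument.

\begin{thebibliography}{11}

\bibitem{Berezin-72} F. A. Berezin, Covariant and contravariant symbols of operators, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134-1167.

\bibitem{FraHunJexNam-21} R. L. Frank, D. Hundertmark, M. Jex, and P. T. Nam, The Lieb-Thirring inequality revisited, J. Eur. Math. Soc. 23 (2021), 2583-2600.

\bibitem{LiYau-83} P. Li and S. T. Yau, On the Schr\"odinger equation and the eigenvalue problem, Commun. Math. Phys. 88 (1983), 309-318.

\bibitem{LieLos-01} E. H. Lieb and M. Loss, Analysis, second edition, American Mathematical Society, Providence, RI, 2001.

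\bibitem{LieThi-75} E. H. Lieb and W. E. Thirring, Bound for the kinetic energy of fermions which proves the stability of matter, Phys. Rev. Lett. 35 (1975), 687-689.

\bibitem{LieThi-76} E. H. Lieb and W. E. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in Studies in Mathematical Physics, Princeton University Press, 1976, 269-303.

\bibitem{Nam-18} P. T. Nam, Lieb-Thirring inequality with semiclassical constant and gradient error term, J. Funct. Anal. 274 (2018), 1739-1746; arXiv:1704.07188.

\bibitem{ReaSch-26} L. Read and M. R. Schulz, The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues, preprint (2026), arXiv:2609.10478.

\bibitem{Rumin-11} M. Rumin, Balanced distribution-energy inequalities and related entropy bounds, Duke Math. J. 160 (2011), 567-597.

\bibitem{SeiSol-23} R. Seiringer and J. P. Solovej, A simple approach to Lieb-Thirring type inequalities, J. Funct. Anal. 285 (2023), 110129; arXiv:2303.04504.

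\bibitem{Lifting-26} Sharp Lieb-Thirring inequalities via compensated dimensional lifting, preprint (2026), arXiv:2612.37724.

\end{thebibliography}
\end{document}
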